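\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cs}{\mC_{\mathrm{stat}}}
\newcommand{\Cr}{\mC_{\mathrm{rev}}}
\newcommand{\Ca}{\mC_{\mathrm{all}}}

\begin{document}

\title{Minimax rates for predicting Markov chains with arbitrary initial distribution or prescribed spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
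Given a trajectory of length $n$ from a Markov chain on $k$ states, the task is to predict the next state under Kullback-Leibler loss. For stationary chains, the trajectory length needed for a small risk is known to be of order $k^2$. We show that from an arbitrary initial distribution it is of order $k^{5/2}$ for reversible chains and of order $k^3$ in general. In all three cases we determine the minimax risk up to universal constants for every $k\geq3$ and $n\geq 2$. For stationary reversible chains and $n\geq k^2$ we also find the exact dependence on the spectral gap. The parametric rate $k^2/n$ persists down to a gap of order $k^{-2}$. The proofs rest on a truncation of the loss and on a small value bound that every Markov chain satisfies.
\end{abstract}

\section{Introduction}

Predicting the next state of a Markov chain is a classification problem in which each label becomes the next input. The chain may have spent little time in its current state, and then the conditional distribution that matters is one about which the data say little. The resulting rates differ from those for independent data. For two states, the minimax Kullback-Leibler risk is of order $\log\log(n)/n$ \cite{FOPS}; see \cite{HOP} for more states and other losses. Han, Jana and Wu \cite{HJW} proved that for stationary chains with $3\leq k\leq c\sqrt n$ states the risk is of order $(k^2/n)\log(n/k^2)$. Their upper bound reduces prediction to universal compression. This method has since been extended to hidden Markov and renewal processes \cite{HJiW}.

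The reduction needs stationarity and the chain rule of the Kullback-Leibler divergence. Accordingly, \cite{HJW} asks whether the same rate holds for nonstationary chains, and how to obtain bounds without mixing conditions for other losses. It also conjectures the rate $\log(k^2/n)$ for $k\gg\sqrt n$. A further question is how fast a chain has to mix for the logarithmic factor to disappear. For reversible chains with absolute spectral gap at least $\gamma$, \cite{HJW} settles the case $k=2$. For larger $k$ it obtains the rate $k^2/n$ if $\gamma\gtrsim(\log(k)/k)^{1/4}$, or if $k\gtrsim\log^6(n)$ and $\gamma\gtrsim\log^2(n+k)/k$. To our knowledge these are the best available results.

In this work we answer these questions. The stationary rate fails for nonstationary chains, by a polynomial factor in $k$. An arbitrary initial distribution has the same effect as dividing the sample size by $\sqrt k$ for reversible chains, and by $k$ for general chains. The conjecture for large state spaces is true. For stationary chains the logarithmic factor appears only once $\gamma$ falls below $k^{-2}$.

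We replace compression by the treatment of small conditional class probabilities due to Bos and Schmidt-Hieber \cite{BSH}. They truncate the log-likelihood ratio, which makes the loss comparable to the squared Hellinger distance, and deal with small probabilities separately. For the untruncated loss they bound the fitted probabilities from below, pass to the $\chi^2$-divergence and integrate a small value bound. Their oracle inequality requires independent inputs, but the decomposition can be applied to a single row of the transition matrix. There it gives a second moment bound for the loss, which is strong enough to handle a number of visits that depends on the observed transitions. In \cite{BSH} the small value bound is an assumption. Here it is proved, with index $1/2$, for quantities that measure how easily the chain escapes from a transition, and this produces the threshold $k^{-2}$. Section \ref{sec.model} introduces the model and the predictors, and the rates are stated in Section \ref{sec.results}.

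\textit{Notation:} We write $a\lesssim b$ if $a\leq Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Minimum and maximum are denoted by $\wedge$ and $\vee$, and $x_+=x\vee0$. For a vector, $|v|_1=\sum_j|v_j|$, and for a random variable, $\|Z\|_r=(\E|Z|^r)^{1/r}$. For probability vectors $p,q$ we set $\KL(p,q)=\sum_jp_j\log(p_j/q_j)$, $\chi^2(p,q)=\sum_j(p_j-q_j)^2/q_j$ and $h^2(p,q)=\sum_j(\sqrt{p_j}-\sqrt{q_j})^2$. We use the standard inequalities $|p-q|_1^2/4\leq h^2\leq\KL\leq\log(1+\chi^2)$ and $|p-q|_1^2\leq\chi^2$.

\section{The Markov prediction model}\label{sec.model}

We observe $X_1,\dots,X_n$ from a time-homogeneous Markov chain on $\{1,\dots,k\}$ with unknown initial distribution $\mu$ and unknown transition matrix $P=(P_{ij})$. The $i$-th row of $P$ is denoted by $P_i$. A predictor $\widehat P$ maps the trajectory to a probability vector. The minimax risk over a class $\mC$ of pairs $(\mu,P)$ is
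\[
R_n(\mC):=\inf_{\widehat P}\ \sup_{(\mu,P)\in\mC}\E\big[\KL(P_{X_n},\widehat P)\big].
\]
This is the excess cross-entropy for predicting $X_{n+1}$. The class $\Ca$ contains all pairs, and $\Cs$ contains those with $\mu P=\mu$. In the class $\Cr$, the matrix $P$ is irreducible and reversible and $\mu$ is arbitrary.

Two subclasses of $\Cs$ quantify mixing. For $\gamma\in[0,1]$, let $\mC_{\mathrm{gap}}(\gamma)$ consist of the stationary, irreducible and reversible chains whose eigenvalues, apart from the eigenvalue one, have modulus at most $1-\gamma$. For an integer $\tau$, let $\mC_{\mathrm{mix}}(\tau)$ consist of the stationary chains, reversible or not, for which every row of $P^\tau$ is within total variation distance $1/4$ of the stationary distribution $\pi$.

Following \cite{BSH}, for $B\geq2$ we define the truncated divergence
\[
\KL_B(p,q):=\sum_jp_j\Big(B\wedge\log\frac{p_j}{q_j}\Big).
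\]
Truncated likelihood ratios go back to \cite{WS}. For independent data, recent work on the Kullback-Leibler loss with unbounded likelihood ratios includes \cite{CLMQZ,Kaji,Mourtada}.

\subsection{Window predictors}

Empirical frequencies can vanish and then have infinite loss. Given $u\geq1$ observations in $\{1,\dots,k\}$ with counts $N_1,\dots,N_k$, of which $D$ are nonzero, we therefore use the Witten--Bell estimator \cite{WB},
\begin{equation}\label{eq.WB}
\widehat p_{u,j}:=\frac{N_j+D/k}{u+D}\geq\frac{N_j\vee(D/k)}{2u}.
\end{equation}
For $u=0$, $\widehat p_0$ is the uniform distribution. The lower bound in \eqref{eq.WB} adapts to the number of states seen, so that little mass is wasted on a sparse row.

For a path $x_1,\dots,x_t$, let $q(x_1,\dots,x_t)$ be this estimator applied to the observations $x_{s+1}$ with $s<t$ and $x_s=x_t$. For an integer $1\leq w\leq n$, the window predictor is
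\[
\widehat P^{(w)}:=\frac1{\lceil w/2\rceil}\sum_{w/2<t\leq w}q(X_{n-t+1},\dots,X_n).
\]
It can be computed in $O(nk)$ operations. Averaging over windows is taken from \cite{HJW}, where add-one estimators are averaged over all window lengths.

\section{Main Results}\label{sec.results}

Let $F(x):=\log(1+x)+x\log(1+1/x)$. This function is increasing and concave with $F(0+)=0$. We introduce the rate
\[
\phi_k(m):=F(k^2/m)\wedge\log(k).
\]
It is of order $(k^2/m)\log(2+m/k^2)$ for $m\geq k^2$, of order $\log(1+k^2/m)$ for $k\leq m\leq k^2$, and of order $\log(k)$ for $m\leq k$. Changing $k\geq 2$ or $m$ by a constant factor changes $\phi_k(m)$ by at most a constant factor.

\begin{Theorem}[Initial distribution]\label{thm.main}
For all $k\geq3$ and $n\geq2$,
\[
R_n(\Cs)\asymp\phi_k(n),\qquad R_n(\Cr)\asymp\phi_k\Big(\frac n{\sqrt k}\Big),\qquad R_n(\Ca)\asymp\phi_k\Big(\frac nk\Big).
\]
\end{Theorem}

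We call $m=n$, $m=n/\sqrt k$ and $m=n/k$ the effective sample sizes of the three classes. For $k\leq c\sqrt n$ the first relation is the theorem of \cite{HJW}, and for $k\gg\sqrt n$ it confirms their conjecture. The other two relations give
\[
R_n(\Cr)\asymp\frac{k^{5/2}}n\log\Big(2+\frac n{k^{5/2}}\Big),\qquad R_n(\Ca)\asymp\frac{k^3}n\log\Big(2+\frac n{k^3}\Big),
\]
for $n\geq k^{5/2}$ and $n\geq k^3$, respectively. Below these sample sizes the risks are bounded away from zero.

The two exponents have different causes. A reversible chain can use half of its states as a clock that releases it into the other half about $n/\sqrt k$ steps before the prediction is due. A general chain can run through a cycle of length of order $k$, reveal one informative transition per round, and arrive at that transition exactly at time $n$. The upper bounds show that nothing worse can happen. The same two factors appear in the work of Norris, Peres and Zhai \cite{NPZ}, who bound the probability of first hitting a given state at time $n$ by $k/n$ in general and by a multiple of $\sqrt k/n$ for reversible chains with $n\gtrsim k$. Their extremal examples are also built from cycles and clocks.

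We now turn to stationary chains and the effect of mixing.

\begin{Theorem}[Spectral gap]\label{thm.gap}
Let $k\geq3$ and $n\geq k^2$. For all $\gamma\in[0,1]$,
\[
R_n\big(\mC_{\mathrm{gap}}(\gamma)\big)\asymp\frac kn+\min\bigg\{k(1-\gamma)^2,\ \frac{k^2}n\log\Big(2+\frac{n\wedge\gamma^{-1}}{k^2}\Big)\bigg\},
\]
and for all integers $\tau\geq4$,
\[
R_n\big(\mC_{\mathrm{mix}}(\tau)\big)\asymp\frac{k^2}n\log\Big(2+\frac{n\wedge\tau}{k^2}\Big).
\]
The predictor $\widehat P^{(n)}$ attains these rates simultaneously for all $\gamma\leq1/2$ and all $\tau\geq4$.
\end{Theorem}

For $\gamma\leq1/2$ only the logarithmic term matters. The risk is then of order $k^2/n$ if and only if $n\wedge\gamma^{-1}\lesssim k^2$. For fixed $k\geq3$ it is of order $\log(2+n\wedge\gamma^{-1})/n$, in contrast with the iterated logarithm found in \cite{HJW} for two states. The remaining terms describe the passage to independent observations at $\gamma=1$. We do not study the joint effect of a spectral gap and an arbitrary initial distribution.

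\subsection{Relationship with other loss functions}

The proof of Theorem \ref{thm.main} applies to any loss $\sd(p,q)$ that is convex in $q$. Write $R_n(\mC;\sd)$ for the minimax risk with $\KL$ replaced by $\sd$, and $\ell_1$ for the loss $|p-q|_1$.

\begin{Theorem}\label{thm.loss}
Let $k\geq3$, let $\mC$ be one of $\Cs,\Cr,\Ca$, and suppose that its effective sample size satisfies $m\geq k^2$. Then, uniformly in $B\geq2$,
\[
R_n(\mC;h^2)\asymp R_n(\mC;\KL_B)\asymp\phi_k(m),\qquad R_n(\mC;\ell_1)\asymp\frac k{\sqrt m},
\]
and
\[
\phi_k(m)\lesssim R_n(\mC;\chi^2)\lesssim\frac{k^2}m\log\Big(\frac mk\Big).
\]
\end{Theorem}

In total variation there is thus no logarithmic factor, even without mixing. This does not follow from Pinsker's inequality. The two bounds for the $\chi^2$-loss match if $m\geq k^{2+\eta}$ for a fixed $\eta>0$. Closer to $m=k^2$ they differ by a factor of order at most $\log(k)$, which we have not removed.

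\subsection{Risk inequality}

The upper bounds rely on four results. The first concerns independent observations from one row and is proved by truncation. Related bounds for the Kullback-Leibler loss, in expectation and in probability, can be found in \cite{FOOP,Mourtada}.

\begin{Lemma}\label{lem.row}
Let $\widehat p_u$ be computed from $u$ independent observations with distribution $p$. Then
\begin{enumerate}
\item[(i)] $\|\chi^2(p,\widehat p_u)\|_2\lesssim k/(u+1)$ for all $u\geq0$;
\item[(ii)] $\sum_{0\leq u\leq g}\E[\KL(p,\widehat p_u)]\lesssim k+\sum_{j}\log(1+gp_j)$ for all $g\geq1$.
\end{enumerate}
\end{Lemma}

The second result transfers such bounds to a trajectory. It splits the loss at a level $\eps$, and only the part above that level is affected by the dependence. The initial distribution enters through
\[
\Gamma_w:=\sum_{x=1}^k\ \max_{n-w<s\leq n}\P(X_s=x).
\]

\begin{Theorem}[Risk inequality]\label{thm.risk}
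Let $\sd\geq0$ be convex in its second argument. For every chain, every $1\leq w\leq n$ and every $\eps\geq0$,
\[
\E\big[\sd(P_{X_n},\widehat P^{(w)})\big]\leq\eps+\frac{2k\Gamma_w}w\,\sup_p\sum_{u=0}^\infty\E\big[(\sd(p,\widehat p_u)-\eps)_+\big].
\]
\end{Theorem}

We always have $\Gamma_w\leq k$, and $\Gamma_w=1$ for stationary chains. The third result shows that a reversible chain behaves like a stationary one on windows of length $n/\sqrt k$.

\begin{Lemma}\label{lem.rev}
If $(\mu,P)\in\Cr$, $k\geq3$, $n\geq k^{3/2}$ and $w=\lfloor n/\sqrt k\rfloor$, then $\Gamma_w\lesssim1$.
\end{Lemma}

For Theorem \ref{thm.gap} we need to know how often a transition is repeated before the chain mixes. For a real number $\tau\geq1$, set
\begin{equation}\label{eq.green}
g_i:=\sum_{s=0}^\infty(1-1/\tau)^s(P^s)_{ii}.
\end{equation}
This is the expected number of visits to $i$ of a chain that starts in $i$ and is killed with probability $1/\tau$ before each step. A small value of $1/(g_iP_{ij})$ means that the transition from $i$ to $j$ tends to occur in long bursts. This can happen for only few transitions.

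\begin{Lemma}[Small value bound]\label{lem.svb}
For every transition matrix, every $\tau\geq1$ and all $0<t\leq1/2$,
\[
\frac1{k^2}\#\Big\{(i,j):\frac1{g_iP_{ij}}\leq t\Big\}\leq\sqrt{\frac{2\tau}{k^2}}\ t^{1/2}.
\]
Consequently, $\sum_{i,j}\log(1+g_iP_{ij})\lesssim k^2\log(2+\tau/k^2)$.
\end{Lemma}

Using only $g_i\leq\tau$ and Jensen's inequality in each row would give $\tau/k$ in place of $\tau/k^2$.

\section{Proofs}

\subsection{Truncation related results}

We use the comparison
\begin{equation}\label{eq.trunc}
h^2(p,q)\leq\KL_2(p,q)\leq(1+e)^2h^2(p,q),
\end{equation}
a version of Lemma 3.4 in \cite{BSH}. It holds term by term after adding $q_j-p_j$ to the $j$-th summand of $\KL_2$. Indeed, the lower bound follows from $2\wedge\log(y)\geq2(1-y^{-1/2})$. For the upper bound, the modified summand is at most $(p_j-q_j)^2/q_j$ if $p_j\leq e^2q_j$, and at most $2p_j$ otherwise. In either case this is at most $(1+e)^2(\sqrt{p_j}-\sqrt{q_j})^2$.

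\begin{proof}[Proof of Lemma \ref{lem.row}]
For $u=0$ both divergences are at most $k$. Let $u\geq1$, write $\widehat p=\widehat p_u$, and put $S=S_u:=\sum_j(1\wedge up_j)\in[1,k]$. The truncation is active on the set $\mO:=\{j:p_j>e^2\widehat p_j\}$, and
\begin{equation}\label{eq.split}
\chi^2(p,\widehat p)\leq(1+e)^2h^2(p,\widehat p)+\sum_{j\in\mO}\frac{p_j^2}{\widehat p_j},\qquad
\KL(p,\widehat p)\leq\KL_2(p,\widehat p)+\sum_{j\in\mO}p_j\log\frac{p_j}{\widehat p_j}.
\end{equation}
The variable $D$ is a sum of negatively associated indicators, so it satisfies the usual variance and Chernoff bounds \cite{DR}. Since $(1-1/e)S\leq\E D\leq S$, we have $\Var(D)\leq S$ and $\P(D\leq S/4)\leq e^{-cS}$ for a universal $c>0$. Together with $D\geq1$, this gives
\begin{equation}\label{eq.D}
\|D\|_2\lesssim S,\qquad\|S/D\|_4\lesssim1.
\end{equation}

We first bound the truncated part. If $up_j\geq1$, the fourth central moment of $N_j$ is at most $4(up_j)^2$, and so
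\[
\big\|(\sqrt{p_j}-\sqrt{N_j/u})^2\big\|_2\leq\frac{\|(N_j-up_j)^2\|_2}{u^2p_j}\leq\frac2u.
\]
There are at most $S$ such $j$. The other coordinates contribute at most $(S+N')/u$ to $h^2(p,N/u)$, where $N'$ is binomial with mean at most $S$, so that $\|N'\|_2\leq2S$. Finally, $h^2(N/u,\widehat p)\leq|N/u-\widehat p|_1\leq2D/u$. Therefore
\begin{equation}\label{eq.hell}
\|h^2(p,\widehat p)\|_2\lesssim S/u.
\end{equation}

Next consider $j\in\mO$ with $N_j\geq1$. By \eqref{eq.WB}, $N_j\leq up_j/2$ and $p_j/\widehat p_j\leq2up_j$. We have $\P(N_j\leq up_j/2)\leq e^{-up_j/8}$ and $x^2e^{-x/16}\lesssim1\wedge x$. Minkowski's inequality yields
\begin{equation}\label{eq.seen}
\bigg\|\sum_{j\in\mO,\,N_j\geq1}\frac{p_j^2}{\widehat p_j}\bigg\|_2\leq\sum_j2up_j^2e^{-up_j/16}\lesssim\frac Su.
\end{equation}
If $N_j=0$, then \eqref{eq.WB} gives $p_j/\widehat p_j\leq2up_jk/D$. Moreover,
\begin{equation}\label{eq.unseen}
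\bigg\|\sum_jup_j^2\1_{\{N_j=0\}}\bigg\|_4\leq\sum_jup_j^2e^{-up_j/4}\lesssim\frac Su.
\end{equation}
By H\"older's inequality and \eqref{eq.D}, the sum of $p_j^2/\widehat p_j$ over the unseen states has $L^2$-norm $\lesssim(k/S)(S/u)=k/u$. With \eqref{eq.split}, \eqref{eq.hell} and \eqref{eq.seen}, this proves (i).

For (ii), we use $\log(p_j/\widehat p_j)\leq p_j/\widehat p_j$ for the seen states in $\mO$ and $\log(p_j/\widehat p_j)\leq2up_j+\log(k/D)$ for the unseen ones. The unseen mass $\sum_jp_j\1_{\{N_j=0\}}$ has $L^2$-norm at most $U_u:=\sum_jp_je^{-up_j/2}$. Also $\|\log(k/D)\|_2\leq\log(k/S)+\|S/D\|_2\lesssim\log(ek/S)$. Hence \eqref{eq.trunc}--\eqref{eq.unseen} give
\[
\E[\KL(p,\widehat p_u)]\lesssim\frac{S_u}u+U_u\log\frac{ek}{S_u}.
\]
The first terms add up to
\[
\sum_{1\leq u\leq g}\frac{S_u}u=\sum_j\sum_{1\leq u\leq g}\Big(p_j\wedge\frac1u\Big)\leq\sum_j\big(2+\log(1+gp_j)\big).
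\]
For the second terms, let $\sigma(v):=\sum_j(1-e^{-vp_j/2})\leq k$. For $v\in[u-1,u]$ we have $\sigma(v)\leq S_u$ and $2\sigma'(v)\geq U_u$. Thus
\[
\sum_{u\geq1}U_u\log\frac{ek}{S_u}\leq2\int_0^\infty\sigma'(v)\log\frac{ek}{\sigma(v)}\,dv\leq2\int_0^k\log\frac{ek}y\,dy=4k.\qedhere
\]
\end{proof}

We use the standard construction of a Markov chain from an array \cite{Billingsley}. For each state $i$, draw an infinite sequence of independent observations from $P_i$, independently of each other and of $X_1$. After its $u$-th visit to $i$, the chain moves to the $u$-th entry of this sequence. Let $L_{i,u}$ be the loss $\sd(P_i,\widehat p_u)$ of the estimator computed from the first $u$ entries, and let $V_i(t):=\#\{s\leq t:X_s=i\}$. Then
\begin{equation}\label{eq.array}
\xi_t:=\sd\big(P_{X_t},q(X_1,\dots,X_t)\big)=L_{i,u}\qquad\text{for } i=X_t,\ u=V_i(t)-1,
\end{equation}
and different times $t$ correspond to different pairs $(i,u)$.

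\begin{proof}[Proof of Theorem \ref{thm.risk}]
Write $\E_x$ for the expectation if $X_1=x$. By convexity and the Markov property, the risk is at most
\[
\frac1{\lceil w/2\rceil}\sum_{w/2<t\leq w}\sum_x\P(X_{n-t+1}=x)\,\E_x[\xi_t]\leq\eps+\frac{2\Gamma_w}w\max_x\E_x\bigg[\sum_{t\geq1}(\xi_t-\eps)_+\bigg].
\]
By \eqref{eq.array}, the last sum is bounded pathwise by $\sum_i\sum_{u\geq0}(L_{i,u}-\eps)_+$.
\end{proof}

\subsection{Initial distribution related results}

We need the following theorem of Micchelli and Willoughby \cite{MW}. \emph{If $A$ is a symmetric $k\times k$ matrix with nonnegative entries and eigenvalues $\lambda_1\leq\dots\leq\lambda_k$, then each product $(A-\lambda_1I)\cdots(A-\lambda_jI)$ has nonnegative entries.} By a diagonal similarity, the same holds for transition matrices that are reversible with respect to a positive measure. These products also underlie the representations of hitting times in \cite{Fill,Miclo}. We use them to show that the entries of $A^s$ are almost log-convex in $s$.

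\begin{Proposition}\label{prop.three}
Let $P$ be irreducible and reversible and let $A=P^2$. For integers $2k\leq s_0\leq s\leq s_1$, we have entrywise
\[
A^s\leq\exp\Big(\frac{k(s_1-s_0)^2}{2s_0^2}\Big)\big(A^{s_0}+A^{s_1}\big).
\]
\end{Proposition}

\begin{proof}
The eigenvalues $\lambda_1\leq\dots\leq\lambda_k$ of $A$ are nonnegative. Let $\Lambda_j$ be a convex combination of $\lambda_1,\dots,\lambda_{j+1}$ whose weights are uniformly distributed on the simplex. By the Hermite--Genocchi formula, the divided difference of $z\mapsto z^s$ at these $j+1$ points equals $c_j(s):=\binom sj\E[\Lambda_j^{s-j}]$. Newton's interpolation formula and the Cayley--Hamilton theorem give
\[
A^s=\sum_{j=0}^{k-1}c_j(s)\prod_{l=1}^j(A-\lambda_lI).
\]
The products have nonnegative entries, so it suffices to prove the inequality for each $c_j$.

Write $s=(1-\theta)s_0+\theta s_1$ with $\theta\in[0,1]$. H\"older's inequality gives $\E[\Lambda_j^{s-j}]\leq\E[\Lambda_j^{s_0-j}]^{1-\theta}\E[\Lambda_j^{s_1-j}]^\theta$. On $[s_0,s_1]$, the second derivative of $v\mapsto\log\binom vj$ has modulus $\sum_{l=0}^{j-1}(v-l)^{-2}\leq4k/s_0^2$. This function therefore exceeds its chord by at most $k(s_1-s_0)^2/(2s_0^2)$. It follows that
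\[
c_j(s)\leq\exp\Big(\frac{k(s_1-s_0)^2}{2s_0^2}\Big)c_j(s_0)^{1-\theta}c_j(s_1)^\theta,
\]
and the geometric mean is at most $c_j(s_0)+c_j(s_1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.rev}]
If $n<12k$, then $k<144$ and $\Gamma_w\leq144$. Let $n\geq12k$, and put $s_0=\lfloor(n-w)/2\rfloor$ and $s_1=\lfloor(n-1)/2\rfloor$. Since $k\geq3$, we have $s_0\geq n/6\geq2k$ and $s_1-s_0\leq n/(2\sqrt k)$. For $n-w<s\leq n$, the distribution of $X_s$ is $\mu A^v$ or $\mu PA^v$ for some $s_0\leq v\leq s_1$. By Proposition \ref{prop.three}, it is dominated by the measure $e^{9/2}(\mu+\mu P)(A^{s_0}+A^{s_1})$. Hence $\Gamma_w\leq4e^{9/2}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm.main} and \ref{thm.loss}]
If $m<k$, the uniform predictor has loss at most $\log(k)\asymp\phi_k(m)$. Let $m\geq k$. Take $w=n$ for $\Cs$ and $\Ca$, and $w=\lfloor n/\sqrt k\rfloor$ for $\Cr$. In all three cases $\Gamma_w/w\lesssim1/m$. Put
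\[
u_0:=\lceil m/k\rceil\leq2m/k,\qquad z:=k/u_0\leq k^2/m,\qquad Z_u:=\chi^2(p,\widehat p_u).
\]
By Theorem \ref{thm.risk}, the risk of $\widehat P^{(w)}$ is bounded by a constant multiple of
\begin{equation}\label{eq.apply}
\eps+\frac1{u_0}\sup_p\sum_{u\geq0}\E\big[(\sd(p,\widehat p_u)-\eps)_+\big].
\end{equation}
Lemma \ref{lem.row}(i) gives $\E Z_u\lesssim k/(u+1)$ and $\sum_{u\geq u_0}\E Z_u^2\lesssim u_0z^2$.

For $\sd=\KL$, choose $\eps=\log(1+z)$. By Jensen's inequality, the terms with $u<u_0$ add up to at most a constant multiple of $\int_0^{u_0}\log(1+k/v)\,dv=u_0F(z)$. For $u\geq u_0$ we use
\[
\big(\log(1+Z_u)-\eps\big)_+\leq\frac{(Z_u-z)_+}{1+z}\leq\frac{Z_u^2}{z(1+z)}.
\]
These terms contribute $\lesssim u_0z/(1+z)\leq u_0F(z)$. Thus \eqref{eq.apply} is $\lesssim F(k^2/m)$, which is $\lesssim\phi_k(m)$ because $m\geq k$. The same bound follows for the smaller losses $h^2$ and $\KL_B$.

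For $\sd=\chi^2$, choose $\eps=z$ and use $(Z_u-z)_+\leq Z_u^2/z$ for $u\geq u_0$. The sum in \eqref{eq.apply} is $\lesssim k\log(eu_0)+u_0z$, which gives the stated bound. For $\sd=\ell_1$, choose $\eps=\sqrt z$. The loss is at most $\sqrt{Z_u}$, and $(\sqrt{Z_u}-\sqrt z)_+\leq Z_u^2/z^{3/2}$. Both ranges of $u$ then contribute $\lesssim u_0\sqrt z$, so the risk is $\lesssim\sqrt z\leq k/\sqrt m$.
\end{proof}

\subsection{Spectral gap related results}

\begin{proof}[Proof of Lemma \ref{lem.svb}]
Let $\beta=1-1/\tau$ and $G=\sum_{s\geq0}\beta^sP^s$. Each row of $G$ sums to $\tau$. Moreover $G_{ji}=f_{ji}g_i$, where $f_{ji}$ is the probability that the killed chain started in $j$ ever visits $i$, with $f_{ii}=1$. The probability of never returning to $i$ is
\[
\frac1{g_i}=\sum_lP_{il}(1-\beta f_{li})\geq P_{ij}(1-f_{ji})\qquad\text{for every } j.
\]
Call $(i,j)$ heavy if $g_iP_{ij}\geq1/t$. For a heavy pair, the display gives $f_{ji}\geq1-t\geq1/2$. Let $d_i$ be the number of heavy pairs in row $i$. Since $P_i$ sums to one, $g_i\geq d_i/t$. Therefore
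\[
k\tau=\sum_{i,j}G_{ji}\geq\frac12\sum_id_ig_i\geq\frac1{2t}\sum_id_i^2\geq\frac1{2tk}\Big(\sum_id_i\Big)^2.
\]
This is the first assertion. With $y_0=2+\tau/k^2$, it implies
\[
\sum_{i,j}\log(1+g_iP_{ij})=\int_0^\infty\frac{\#\{(i,j):g_iP_{ij}\geq y\}}{1+y}\,dy\leq k^2\log(1+y_0)+\int_{y_0}^\infty\frac{k\sqrt{2\tau}}{y^{3/2}}\,dy.
\]
The last integral is at most $2\sqrt2k^2$.
\end{proof}

The quantities $g_i$ also control the fluctuations of the visit counts.

\begin{Lemma}\label{lem.var}
Suppose that the chain lies in $\mC_{\mathrm{gap}}(1/\tau)$ or in $\mC_{\mathrm{mix}}(\tau)$, and define $g_i$ by \eqref{eq.green}. Then $\Var(V_i(t))\lesssim t\pi_ig_i$ for all $i$ and $t$.
\end{Lemma}

\begin{proof}
By stationarity, $\Var(V_i(t))=\pi_i\sum_{s,s'\leq t}((P^{|s-s'|})_{ii}-\pi_i)$.

In the reversible case, $(P^s)_{ii}-\pi_i=\sum_l\omega_l\lambda_l^s$ with weights $\omega_l\geq0$ and eigenvalues $\lambda_l\leq\beta=1-1/\tau$. For $-1\leq\lambda\leq\beta$ we have $\sum_{s,s'\leq t}\lambda^{|s-s'|}\leq2t/(1-\lambda)$ and $1-\beta\lambda\leq2(1-\lambda)$. The variance is therefore at most $4t\pi_i\sum_l\omega_l/(1-\beta\lambda_l)\leq4t\pi_ig_i$.

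In the second case, the variance is at most $2t\pi_i\sup_{r\geq1}\sum_{0\leq s<r}((P^s)_{ii}-\pi_i)$. Split this sum into consecutive blocks of length $\tau$, the last one possibly shorter. Block number $b\geq0$ equals $(P^{b\tau}f)(i)-\pi f$, where $f(x)=\sum_{0\leq s<\tau'}(P^s)_{xi}$ for some $\tau'\leq\tau$. The strong Markov property gives $0\leq f\leq\sum_{0\leq s<\tau}(P^s)_{ii}\leq eg_i$. The rows of $P^{b\tau}$ are within total variation distance $2^{-b}$ of $\pi$, see \cite[Section 4.5]{LP}. Hence the blocks add up to at most $2eg_i$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm.gap}]
For $\mC_{\mathrm{gap}}(\gamma)$, put $\tau=1/\gamma$. If $\tau>n$, we use the bound $\phi_k(n)$ already proved for $\widehat P^{(n)}$ on $\Cs$. Let $\tau\leq n$ and $n_0=\lfloor n/2\rfloor$. Convexity, stationarity and \eqref{eq.array} with $\sd=\KL$ give
\[
\E\big[\KL(P_{X_n},\widehat P^{(n)})\big]\leq\frac2n\sum_{t=n_0+1}^n\E[\xi_t]=\frac2n\sum_i\sum_{u\geq0}\E\big[L_{i,u}\1_{\{V_i(n_0)\leq u<V_i(n)\}}\big].
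\]
Fix $i$ with $\pi_i>0$. For $u\leq g_i$ we drop the indicator. By Lemma \ref{lem.row}(ii), these terms add up to $\lesssim k+\sum_j\log(1+g_iP_{ij})$.

For $u>g_i$, put $\nu=n_0\pi_i=\E V_i(n_0)$. The event in the indicator has probability at most $3\nu/u$ by Markov's inequality. If $u\leq\nu/2$, its probability is $\lesssim g_i/\nu$ by Chebyshev's inequality and Lemma \ref{lem.var}. Lemma \ref{lem.row}(i) gives $\|L_{i,u}\|_2\lesssim k/u$. By the Cauchy--Schwarz inequality, the terms with $u>g_i$ add up to at most a constant multiple of
\[
\sum_{g_i<u\leq\nu/2}\frac ku\sqrt{\frac{g_i}\nu}+\sum_{u>\nu/2}\frac ku\sqrt{\frac\nu u}\lesssim k,
\]
where we used that $(1+\log x)/\sqrt x$ is bounded for $x\geq1$. Summing over $i$ and applying Lemma \ref{lem.svb}, we obtain
\[
\E\big[\KL(P_{X_n},\widehat P^{(n)})\big]\lesssim\frac1n\Big(k^2+\sum_{i,j}\log(1+g_iP_{ij})\Big)\lesssim\frac{k^2}n\log\Big(2+\frac\tau{k^2}\Big).
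\]
This proves the bound for $\mC_{\mathrm{mix}}(\tau)$. It also proves the bound for $\gamma\leq1/2$, because the logarithmic term in the theorem is at most $\log 3$ while $k(1-\gamma)^2\geq3/4$. For $\gamma>1/2$ we combine it with Lemma \ref{lem.near}.
\end{proof}

\subsection{Lower bounds}

Let $T$ be a symmetric transition matrix on $K\geq2$ states. A \emph{sampling scheme} of length $t$ generates $Y_1,\dots,Y_t$ as follows. The state $Y_1$ is uniform. Each subsequent step is designated in advance either as a step according to $T$ or as a reset to an independent uniform state. In particular, every $Y_s$ is uniform. The target is the row $T_{Y_t}$. The next two lemmas are proved in Appendix \ref{app.priors}. Both priors are supported on symmetric transition matrices with entries at least $1/(2K)$, and expectations include the prior.

\begin{Lemma}\label{lem.cube}
For $K\geq2$ and $0<a\leq1/2$, there is a prior such that for every $t\geq1$, every sampling scheme of length $t$ and every $\mathbb R^K$-valued estimator $\widehat T$,
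\[
\E|T_{Y_t}-\widehat T|_1\gtrsim a\wedge\frac K{\sqrt t}.
\]
Under this prior, the eigenvalues of $T$ on the orthogonal complement of the constants have modulus at most $a\wedge(C_0a/\sqrt K)$, for a universal constant $C_0$.
\end{Lemma}

\begin{Lemma}\label{lem.match}
There is a universal $c_0>0$ with the following property. If $t_0\geq 1$ and $t_0+K\leq c_0K^2$, then there is a prior such that for every sampling scheme of length $t\leq t_0$ and every predictor $\widehat T$,
\[
\E[\KL(T_{Y_t},\widehat T)]\gtrsim\log\frac{K^2}{t_0+K}.
\]
\end{Lemma}

We embed $T$ in a chain on $k$ states in three ways. Each construction comes with $K\asymp k$ and disjoint events $E_1,\dots,E_M$, determined by the trajectory, that have the following properties. The probability of $E_u$ does not depend on $T$. Given $E_u$, the trajectory consists of a sampling scheme of length $t_u\leq2u$ and of further data that are independent of the scheme and of $T$. On $E_u$, the restriction of $P_{X_n}$ to a fixed set of $K$ states is $\kappa T_{Y_{t_u}}$, with a known $\kappa\geq1/2$.

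\textit{The stationary construction.} For $b=1/n$ this is the embedding of \cite{HJW}. Let $K=k-1$ and $1/n\leq b\leq1/2$, and add a state $0$. From $0$, the chain moves with probability $1/n$ to a uniform state in $\{1,\dots,K\}$, and otherwise stays. From any other state, it moves to $0$ with probability $b$, and otherwise according to $T$. The chain is irreducible and reversible, with $\pi_0=b/(b+1/n)\geq1/2$ and equal mass on the other states. Start it from $\pi$. For $u\leq M:=(n-1)\wedge\lfloor1/b\rfloor$, let $E_u$ be the event that the first $n-u$ states are $0$ and the last $u$ are not. Then $t_u=u$ and
\begin{equation}\label{eq.hub}
\P(E_u)=\frac{\pi_0}n\Big(1-\frac1n\Big)^{n-u-1}(1-b)^{u-1}\geq\frac1{2e^2n}.
\end{equation}

\textit{The reversible construction.} Let $n\geq2k$, $\ell=\lfloor k/2\rfloor$, $K=k-\ell$ and $\alpha=\ell/n\leq1/4$. Add clock states $c_1,\dots,c_\ell$ and start in $c_1$. Under the forward kernel $P^+$, a clock state advances with probability $\alpha$ and otherwise stays. Advancing from $c_\ell$ means moving to a uniform state in $\{1,\dots,K\}$, and on these states $P^+=T$. The backward kernel $P^-$ sends $c_j$ to $c_{(j-1)\vee1}$ and sends $1,\dots,K$ to $c_\ell$. Put $P=(1-1/n)P^++P^-/n$. This matrix is irreducible. With $r=(n-1)\alpha$, it is reversible for the measure that has mass $r^j$ at $c_j$ and mass $r^{\ell+1}/K$ at each other state.

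For $u\leq M:=\lfloor n/(2\sqrt\ell)\rfloor$, let $E_u$ be the event that exactly the first $n-u$ states are clock states. Then $t_u=u$. With probability at least $1/e$, all steps use $P^+$. In that case $E_u$ occurs if the $\ell$-th advance takes place in step $s=n-u$. Here $s\geq n/2\geq2\ell$ and $|\ell-s\alpha|\leq\sqrt\ell/2$. Stirling's formula and $\KL\leq\chi^2$ for Bernoulli distributions give
\[
\P(E_u)\geq\frac\ell{es}\binom s\ell\alpha^\ell(1-\alpha)^{s-\ell}\gtrsim\frac{\sqrt\ell}n\exp\Big(-\frac{(\ell-s\alpha)^2}{s\alpha(1-\alpha)}\Big)\gtrsim\frac{\sqrt\ell}n\asymp\frac1M.
\]

\textit{The periodic construction.} Let $k\geq12$, $n\geq2k$ and $K=\lfloor k/4\rfloor$. We use a waiting cycle $a_0,\dots,a_{K-1}$, a set of $K$ inputs, a set of $K$ outputs and a path $b_2,\dots,b_{K-1}$. The remaining states are never visited. The chain moves from an input to an output according to $T$. It then runs deterministically through $b_2,\dots,b_{K-1}$ and moves on to a uniform input. The waiting cycle is also traversed deterministically, except that from $a_{K-1}$ the chain moves with probability $1/M$ to a uniform input instead of $a_0$. Here $M$ is the number of times $s\in\{2,\dots,n\}$ with $s\equiv n$ modulo $K$. Start in $a_j$ with $j\equiv1-n$ modulo $K$, so that inputs can be occupied only at these $M$ times. Let $E_u$ be the event that the first input is reached at time $n-(u-1)K$. Then $\P(E_u)\geq1/(eM)$. On $E_u$, the inputs and outputs form a sampling scheme of length $t_u=2u-1$ in which steps according to $T$ alternate with resets, and $X_n$ is its last state.

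\begin{proof}[Proof of the lower bounds in Theorems \ref{thm.main} and \ref{thm.loss}]
Take $b=1/n$ in the stationary construction. In all three constructions, $M\asymp m$ and $\P(E_u)\gtrsim1/M$. We first use the prior of Lemma \ref{lem.cube} with $a=1/2$. Given a predictor $\widehat P$, we apply the lemma to $\kappa^{-1}$ times its restriction to the $K$ relevant states. This gives
\begin{equation}\label{eq.cond}
\E\big[|P_{X_n}-\widehat P|_1\,\big|\,E_u\big]\gtrsim1\wedge\frac K{\sqrt u},\qquad\E\big[h^2(P_{X_n},\widehat P)\,\big|\,E_u\big]\gtrsim1\wedge\frac{K^2}u,
\end{equation}
where the second bound follows from the first by Jensen's inequality. Summing over $u$, the $\ell_1$-risk is $\gtrsim1\wedge(K/\sqrt M)$ and the $h^2$-risk is $\gtrsim(K^2/M)\log(1+M/K^2)$. By \eqref{eq.trunc}, the second bound extends to $\KL_B$, $\KL$ and $\chi^2$. For $m\geq k^2$, these are the lower bounds of Theorem \ref{thm.loss}.

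If $2M+K>c_0K^2$, then either $M\geq c_0K^2/4$ or $K\leq2/c_0$. In both cases $M\gtrsim K^2$, and the bound just obtained is $\gtrsim\phi_K(M)\asymp\phi_k(m)$. Otherwise we use the prior of Lemma \ref{lem.match} with $t_0=2M$. Let $\widehat T$ be $\widehat P$ conditioned on the $K$ relevant states. The chain rule gives $\KL(P_{X_n},\widehat P)\geq\kappa\KL(T_{Y_{t_u}},\widehat T)$ on $E_u$. The risk is therefore $\gtrsim\log(K^2/(2M+K))\gtrsim\phi_k(m)$.

It remains to treat the parameters excluded in the second and third constructions. The stationary construction belongs to all three classes, so its lower bounds apply. If $n<2k$, all three rates are of order $\log(k)$. If $k<12$, all three effective sample sizes are of order $n$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm.gap}]
Independent observations from a strictly positive distribution belong to $\mC_{\mathrm{gap}}(1)$. Their minimax $\ell_1$-risk is $\gtrsim\sqrt{k/n}$ for $n\geq k$ \cite{HJWe}. This gives the term $k/n$.

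For $\gamma<1$, take $P=T$ from Lemma \ref{lem.cube} with $K=k$, $t=n$, no resets and $a=(1/2)\wedge(\sqrt k(1-\gamma)/C_0)$. These chains lie in $\mC_{\mathrm{gap}}(\gamma)$, so that
\[
R_n\big(\mC_{\mathrm{gap}}(\gamma)\big)\gtrsim k(1-\gamma)^2\wedge\frac{k^2}n.
\]
This settles the case $\gamma>1/2$ and gives the bound $k^2/n$ for $\gamma\leq1/2$. The choice $a=1/2$ gives the bound $k^2/n$ for $\mC_{\mathrm{mix}}(\tau)$, since all entries of $T$ are at least $1/(2k)$.

For $\gamma\leq1/2$, we also use the stationary construction with $b=\gamma\vee(1/n)$ and the prior of Lemma \ref{lem.cube} with $a=1/2$. The eigenvalues of $P$ are $1$, $1-b-1/n$, and $1-b$ times the eigenvalues of $T$ on the complement of the constants. Hence the chain lies in $\mC_{\mathrm{gap}}(\gamma)$. By \eqref{eq.hub} and \eqref{eq.cond}, the risk is at least a constant multiple of
\[
\frac1n\sum_{u=1}^M\Big(1\wedge\frac{K^2}u\Big)\gtrsim\frac{k^2}n\log\Big(1+\frac{n\wedge b^{-1}}{k^2}\Big).
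\]
Together with the bound $k^2/n$, this proves the claim. For $\mC_{\mathrm{mix}}(\tau)$, take $b=(2/\tau)\vee(1/n)$. Every row of $P$ has mass at least $b$ at state $0$. The rows of $P^\tau$ are thus within total variation distance $(1-b)^\tau\leq e^{-2}$ of $\pi$, and the same display applies.
\end{proof}

\appendix
\section*{Appendix}
\section{Priors on symmetric transition matrices}\label{app.priors}

Throughout this section, $J$ is the $K\times K$ matrix of ones.

\begin{proof}[Proof of Lemma \ref{lem.cube}]
Let $r=\lfloor K/2\rfloor$. Let $\theta$ be a symmetric $r\times r$ matrix whose entries $\theta_{ij}$, $i\leq j$, are independent and uniform on $[-a,a]$. Put
\[
T^\theta:=\frac1K(J+\Theta),\qquad\Theta:=\begin{pmatrix}\theta&-\theta\\-\theta&\theta\end{pmatrix},
\]
where $\Theta$ is padded with a zero row and column if $K$ is odd. This is a symmetric transition matrix with entries at least $1/(2K)$. On the complement of the constants, its operator norm is $2\|\theta\|_{\mathrm{op}}/K\leq a$. We have $\E\|\theta\|_{\mathrm{op}}\lesssim a\sqrt r$, see \cite[Section 4.4]{Vershynin}. For a large universal $C_0$, the subset $\mathcal G$ of the cube on which $2\|\theta\|_{\mathrm{op}}/K\leq C_0a/\sqrt K$ thus has probability at least $7/8$. The prior is the uniform distribution on $\mathcal G$.

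Put $\delta=(a/2)\wedge(K/(8\sqrt t))$ and fix $i\leq j\leq r$. Obtain $\theta'$ from $\theta$ by adding $\delta$ to the entry $\theta_{ij}=\theta_{ji}$. Under the uniform distribution on the cube, both $\theta$ and $\theta'$ lie in $\mathcal G$ with probability at least $3/4-2/8=1/2$. For such a pair, $T^\theta$ and $T^{\theta'}$ differ by $\delta/K$ in at most eight entries and agree elsewhere. Every $Y_s$ is uniform, so by the chain rule and $\KL\leq\chi^2$, the divergence between the two laws of $(Y_1,\dots,Y_{t-1})$ is at most $16t\delta^2/K^2\leq1/4$. By Pinsker's inequality, their total variation distance is at most $1/2$.

Given the past, the event $Y_t=i$ has probability at least $1/(2K)$ under both parameters. The minimum of the two laws of $(Y_1,\dots,Y_t)$ therefore has mass at least $1/(4K)$ on this event. Writing $\rho_{ij}(\theta):=\E_\theta[\1_{\{Y_t=i\}}|T^\theta_{ij}-\widehat T_j|]$, the triangle inequality gives
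\[
\rho_{ij}(\theta)+\rho_{ij}(\theta')\geq\frac\delta{4K^2}.
\]
Integrating over $\theta$ shows that the prior mean of $\rho_{ij}$ is at least $\delta/(16K^2)$. The result follows by summing over the $r(r+1)/2\gtrsim K^2$ pairs $(i,j)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.match}]
Put $d=\lceil24(t_0/K+2)\rceil$ and $r=\lfloor K/(2d)\rfloor$. If $c_0$ is small enough, then $r\geq100$, $2dr\geq K/2$ and $r\asymp K^2/(t_0+K)$. Fix $d$ left blocks and $d$ right blocks, all disjoint and each consisting of $r$ states. Between each left block and each right block, draw an independent uniform perfect matching. Let $W$ be the transition matrix that moves a state in a block to one of its $d$ partners, chosen uniformly, and fixes all other states. Set $T=(J/K+W)/2$.

We realize each step according to $T$ by a fair coin that chooses between a reset and a step according to $W$, and we reveal the coins. This can only reduce the Bayes risk. Call an edge known if it has been traversed in a step according to $W$. The likelihood is constant on the matchings that contain the known edges, and zero elsewhere. Under the posterior, the matchings are thus independent and uniform among those containing the known edges.

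If $Y_t$ lies in a block, call a block on the opposite side fresh if two conditions hold: the edge from $Y_t$ into it is not known, and at most $r/2$ edges between the two blocks are known. For $s\leq t$, the probability of no reset between times $s$ and $t$ is at most $2^{s-t}$. If there is a reset, $Y_t$ is uniform and independent of $Y_s$. The expected number of visits up to time $t$ is therefore at most $t/K+2$ for the state $Y_t$, and at most $tr/K+2$ for its block. Each visit accounts for at most two known edges. Since $Y_t$ lies in a block with probability at least $1/2$, the expected number of fresh blocks is at least
\[
\frac d2-2\Big(\frac tK+2\Big)-\frac4r\Big(\frac{tr}K+2\Big)\geq\frac d2-\frac{6t}K-12\geq\frac d4.
\]

The Bayes predictor $\overline T$ is the posterior mean of $T_{Y_t}$. If $j$ is the partner of $Y_t$ in a fresh block, then
\[
T_{Y_tj}\geq\frac1{2d},\qquad\overline T_j\leq\frac1{2K}+\frac1{dr}\leq\frac2{dr}.
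\]
Write $\KL(T_{Y_t},\overline T)$ as the sum of the nonnegative terms $T_{Y_tj}\log(T_{Y_tj}/\overline T_j)-T_{Y_tj}+\overline T_j$. Each fresh block contributes at least $(\log(r/4)-1)/(2d)$. Hence the Bayes risk is at least $(\log(r/4)-1)/8\gtrsim\log(r)$.
\end{proof}

\section{Nearly independent chains}

\begin{Lemma}\label{lem.near}
For $\gamma\geq1/2$ and $n\geq2$, we have $R_n(\mC_{\mathrm{gap}}(\gamma))\lesssim k(1-\gamma)^2+k/n$.
\end{Lemma}

\begin{proof}
In the definition of $\widehat P^{(n)}$, replace $q$ by the add-one estimator of the marginal distribution. On $X_1,\dots,X_t$ this estimator is $\widehat\pi_t(j)=(V_j(t)+1)/(t+k)$. Let $n_0=\lfloor n/2\rfloor$. By convexity and stationarity, the risk is at most
\[
\sum_i\pi_i\KL(P_i,\pi)+\frac{\E[\Delta_{n+1}-\Delta_{n_0+1}]}{n-n_0},\qquad\Delta_t:=\sum_{s=1}^t\log\frac{\pi_{X_s}}{\widehat\pi_{s-1}(X_s)}.
\]
By reversibility, the first term is at most $\sum_i\pi_i\chi^2(P_i,\pi)=\operatorname{tr}(P^2)-1\leq k(1-\gamma)^2$.

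For the second term, note that $\prod_{s\leq t}\widehat\pi_{s-1}(X_s)=(k-1)!\prod_jV_j(t)!/(t+k-1)!$. Stirling's formula, in the form $\log(v!)=v\log(v)-v+\frac12\log(v+1)+O(1)$ for integers $v\geq0$, gives
\[
\Delta_t=-t\KL\Big(\frac{V(t)}t,\pi\Big)+\log\binom{t+k-1}{k-1}+\frac12\log(t+1)-\frac12\sum_j\log(V_j(t)+1)+O(k).
\]
Put $t=n_0+1$, so that $n+1\leq2t$. The counts increase with time, and doubling $t$ multiplies the binomial coefficient by at most $2^{k-1}$. Therefore
\[
\E[\Delta_{n+1}-\Delta_t]\leq t\,\E\Big[\chi^2\Big(\frac{V(t)}t,\pi\Big)\Big]+O(k)=\sum_j\frac{\Var(V_j(t))}{t\pi_j}+O(k).
\]
By Lemma \ref{lem.var} with $\tau=2$, for which $g_j\leq2$, this is $\lesssim k$.
\end{proof}

\end{document}
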